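\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\LDC}{\mathsf{LDC}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\tally}{\mathsf{tally}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Error Correction for Message Streams\\ with Insertions and Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy
\maketitle

\begin{abstract}
Alice encodes a message $x\in\{0,1\}^n$, an adversary corrupts the encoding, and Bob must evaluate a streaming algorithm on $x$ using one pass and little memory. Gupta and Zhang solved this problem for a $\frac14-\eps$ fraction of bit flips, with length $n^{4+\delta}$ and polylogarithmic space overhead. Gupta, Guruswami and Singhal reduced the length to $n^{2+\delta}$.

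We give a scheme that also corrects insertions and deletions, has length $n^{2+o(1)}$, and adds only $O(\log n)$ bits to Bob's memory. For every alphabet and every relative price of substitutions against insertions and deletions, its resilience approaches the \emph{zero-rate threshold}: the most that any code of positive rate achieves with an unrestricted decoder. With $O(s)$ extra bits of memory the length is $n^{2+o(1)}/s$. For $s\ge n^{\Omega(1)}$ it is $O(n^2/s)$, which is optimal for decoders that reconstruct the message in order.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that Alice holds a message $x\in\{0,1\}^n$ and that Bob, who has little memory, wants to run a streaming algorithm $A$ on it. Alice does not know $A$, and an adversary may corrupt a constant fraction of whatever she sends. Bob cannot store the transmission, so he has to correct it as it goes by.

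Gupta and Zhang~\cite{GZ} showed that this is possible. Their encoding has length $O(n^{4+\delta})$, withstands a $\frac14-\eps$ fraction of bit flips, and multiplies the space of $A$ by $(\log n)^{O(1/\delta)}$. Gupta, Guruswami and Singhal~\cite{GGS} reduced the length to $n^{2+\delta}$ and made the overhead additive.

In both schemes Bob chooses a few positions of the codeword and counts symbols until they arrive. A single deletion at the start of the stream therefore misplaces all of his queries. Attaching indices to short packets is a standard remedy, but it does not by itself give good resilience. Bob does not know where the packets begin, and he cannot go back to compare candidate alignments.

In this work we show that Bob can nevertheless correct as large a fraction of insertions, deletions and substitutions as the best codes of positive rate. At the same time we lower the space overhead to $O(\log n)$ and the length to $n^{2+o(1)}$.

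\subsection{The Model}

Fix a finite alphabet $\Sigma$ with $|\Sigma|\ge2$ and a rational $\kappa\ge\frac12$. The \emph{edit distance} $\ED(u,v)$ is the least cost of turning $u$ into $v$, where a substitution costs $1$ and an insertion or deletion costs $\kappa$. (For $\kappa\le\frac12$ substitutions are never needed, so smaller values of $\kappa$ only rescale the metric.)

\begin{definition}[Zero-Rate Threshold]
The threshold $\rho^*=\rho^*(\Sigma,\kappa)$ is the supremum of all $\rho$ with the following property: for some $R>0$ and infinitely many $k$, there are at least $2^{Rk}$ words in $\Sigma^k$ whose edit distance balls of radius $\rho k$ are pairwise disjoint.
\end{definition}

As in~\cite{GZ}, a noise resilient transformation consists of an encoding $\enc:\{0,1\}^n\to\Sigma^m$ and a map from streaming algorithms $A$ to randomized streaming algorithms $B(A)$. It is \emph{$\rho$-resilient} if $B(A)$ outputs $A(x)$ with high probability on every stream $z$ with $\ED(\enc(x),z)\le\rho m$. The stream may depend on $x$ and $A$, but not on Bob's coins. Bob is told when it ends.

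Our transformations come from \emph{restarting decoders}. Such a decoder reads $z$ once and writes bits from left to right on a write-only tape. It may \emph{restart}, which clears the tape, and it succeeds if the tape finally holds $x$. We obtain $B(A)$ by feeding the written bits to $A$ and resetting $A$ at each restart.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
Fix $\Sigma$, $\kappa$ and $\eps>0$. For all large $n$ and all $s$ with $\log n\le s\le n$, there is an encoding $\enc:\{0,1\}^n\to\Sigma^m$ with
\[
 m\le \frac{n^2}{s}\cdot 2^{O(\sqrt{\log n\log\log n})}
\]
and a decoder that uses $O(s)$ space and restarts $O(1)$ times. Whenever $\ED(\enc(x),z)\le(\rho^*-\eps)m$, the decoder succeeds with probability at least $1-2^{-\min\{s,\log^2n\}}$. Encoding and decoding take $\poly(n)$ time.

Consequently, every streaming algorithm $A$ with space $s_A$ and time $t_A$ has a $(\rho^*-\eps)$-resilient version $B(A)$ with space $s_A+O(s)$ and time $\poly(n)+O(t_A)$.
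\end{theorem}

The proof does not use the value of $\rho^*$. Two choices of $\kappa$ give the following concrete statements.

\begin{corollary}\label{cor:binary}
Fix $\eps>0$. For each of the following channels there is a binary noise resilient transformation with length $m=n^{2+o(1)}$ and space $s_A+O(\log n)$:
\begin{enumerate}
\item $(\frac14-\eps)m$ bit flips together with $\Omega_\eps(m)$ insertions and deletions;
\item $(\sqrt2-1-\eps)m$ insertions and deletions.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\rho<\frac14$. The number of words in $\{0,1\}^k$ within edit distance $2\rho k$ of a given word is at most $2^{(H(2\rho)+o(1))k}$, where $H$ is the binary entropy and $o(1)\to0$ as $\kappa,k\to\infty$. For large $\kappa$ a greedy choice of codewords thus gives $\rho^*\ge\rho$, and the first item follows. For $\kappa=\frac12$, the codes of~\cite{BGH} give $2\rho^*\ge\sqrt2-1$.
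\end{proof}

The first item improves the main theorem of~\cite{GZ}, and the transformation that follows from~\cite{GGS}, in length, space and error model.

\begin{center}
\begin{tabular}{llll}
 & length & space of $B(A)$ & errors\\ \hline
\cite{GZ} & $n^{4+\delta}$ & $s_A\cdot(\log n)^{O(1/\delta)}$ & substitutions\\
\cite{GGS} & $n^{2+\delta}$ & $s_A+(\log n)^{O(1/\delta)}$ & substitutions\\
\cite{GGS}, $s=(\log n)^{\omega(1)}$ & $n^{2+o(1)}/s$ & $s_A+s$ & substitutions\\
Theorem~\ref{thm:main}, $s\ge\log n$ & $n^{2+o(1)}/s$ & $s_A+O(s)$ & edits\\
Theorem~\ref{thm:poly}, $s\ge n^\delta$ & $O(n^2/s)$ & $s_A+O(s)$ & edits
\end{tabular}
\end{center}

\paragraph{Optimal Length.} With polynomial space the subpolynomial factor disappears, and the resulting length cannot be improved by any restarting decoder.

\begin{theorem}\label{thm:poly}
Fix also $\delta>0$. For $n^\delta\le s\le n$, Theorem~\ref{thm:main} holds with $m=O(n^2/s)$ and success probability at least $1-1/n$.
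\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $\Sigma$ and $\rho>0$, and let $s\ge\log n$. If a restarting decoder with space $s$ succeeds with probability at least $\frac12$ under every pattern of at most $\rho m$ substitutions, then $m=\Omega(n^2/s)$.
\end{theorem}

Theorem~\ref{thm:lower} adapts the lower bound of~\cite{GGS} for decoders that never restart.

\paragraph{The Need for Restarts.} Let $q=|\Sigma|\ge3$ and $\kappa=\frac12$. Then $2\rho^*\ge1-\frac2{q+\sqrt q}>\frac12$ by~\cite{BGH}, so our decoder corrects more than $m/2$ insertions and deletions. No low-space decoder can do this without restarting. Given the first half of $\enc(x)$ it must output $x$, and for most $x$ it must begin writing before the stream ends. But the same symbols could be an insertion in front of some $\enc(x')$ with $x'_1\ne x_1$.

\subsection{Discussion}

Our results leave three gaps.
\begin{itemize}
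\item For $s=n^{o(1)}$ the length is optimal only up to the factor $2^{O(\sqrt{\log n\log\log n})}$.
\item It is conjectured in~\cite{GGS} that length $\Omega(n^2/s)$ is necessary for \emph{every} transformation, including those that never reconstruct $x$. We do not prove this.
\item The threshold $\rho^*$ refers to codes of positive rate. For bit flips, the Plotkin bound shows that $\frac14$ cannot be exceeded at any length. For general $\kappa$ we do not rule out that codes of vanishing rate exceed $\rho^*$.
\end{itemize}
We have not optimized the running time, whose exponent depends on $\Sigma$, $\kappa$ and $\eps$.

\subsection{Related Works}

\paragraph{Codes for Streaming Receivers.} Repeating a locally decodable code and decoding with confidences both come from~\cite{GZ}; confidences go back to Forney~\cite{For}. Recognizing usable repetitions by their values at secret positions is due to~\cite{GGS}, as is the use of tensor codes in this model. The secret evaluation point in Section~\ref{sec:poly} is the device behind the sum-check protocol and streaming interactive proofs~\cite{LFKN,CTY}.

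\paragraph{Insertions and Deletions.} Indexed packets and window-by-window decoding are standard~\cite{SZ,GW,GL}. Bukh, Guruswami and H{\aa}stad~\cite{BGH} showed that concatenation calls for a distance property of substrings, which they express through the \emph{span} of a common subsequence. Our notion of separation is a weighted form of it. Guruswami, He and Li~\cite{GHL} proved that the binary deletion threshold is below $\frac12$, and we borrow their idea of finding two codewords with equal statistics. A recent preprint~\cite{Thr} shows that this threshold equals $\sqrt2-1$. Our proofs do not rely on it.

\paragraph{Local Decoding.} We use Reed--Muller local decoding~\cite{BFLS}, lines in a small-bias set of directions~\cite{BSVW}, and distance amplification by expanders~\cite{ABNNR}. Locally decodable codes for a small constant fraction of edits are known~\cite{OP,BBGKZ}. Their decoders search the received word using random access.

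\section{Overview of Techniques}

Alice sends a locally decodable encoding $y$ of $x$ many times, cut into indexed packets of $O(\log n)$ symbols. Bob must extract information without knowing the alignment, decide which parts of the stream to trust, and decode locally in logarithmic space.

\paragraph{Voting without an alignment.} Suppose that any two substrings $v,v'$ of different packets satisfy $\ED(v,v')\gtrsim\rho(|v|+|v'|)$. Bob cuts the stream into windows much shorter than a packet, so that few of them come from two packets. Each window $W$ votes for the packet containing the substring $v'$ that maximizes $\rho|v'|-\ED(v',W)$, and this quantity is the weight of the vote. If $W$ really came from $v$, then the weight, counted negatively for a wrong vote, is at least about $\rho|v|-\ED(v,W)$. These numbers add up to $\rho m-\ED(\enc(x),z)$. So right votes outweigh wrong ones up to error fraction $\rho$.

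\paragraph{Reaching the threshold.} The property above is stronger than minimum distance, since it compares substrings of different lengths at different places. We show that it is available for every $\rho<\rho^*$. From a family of good codes we extract one stationary ergodic process whose independent samples are as far apart as the codewords were. Stationarity handles different places, and the symmetry between the two samples handles different lengths.

\paragraph{Logarithmic space.} An expander turns the votes in each stretch of the stream into a word, and a constant fraction of these words are close to $y$. Bob recognizes them using $O(\log n)$ secret positions, which come from an expander walk and cost $O(1)$ bits each. His belief about the values at these positions may change a constant number of times, and each change causes a restart. Finally, he spreads the queries of one local decoding over $n^{o(1)}$ trusted words. Each query is made so reliable that he can interpolate with a running sum.

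\paragraph{Outline.} Section~\ref{sec:prelim} collects standard facts. Sections~\ref{sec:inner}--\ref{sec:ldc} build the components, and Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}. Sections~\ref{sec:poly} and~\ref{sec:lower} prove Theorems~\ref{thm:poly} and~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
\begin{itemize}
\item Logarithms are binary, $a^+=\max\{a,0\}$, and $\Delta$ is the \emph{relative} Hamming distance.
\item Substrings are contiguous and may be empty. We write $x[i:j]=x_i\cdots x_j$ and $x(i:j]=x[i+1:j]$.
\item Implied constants may depend on $\Sigma,\kappa,\eps,\delta$, and $n$ is large in terms of them. Objects of constant size are built into the algorithms.
\item $\Gamma$ stands for a quantity of size $2^{O(\sqrt{\log n\log\log n})}$, not necessarily the same each time.
\end{itemize}

\subsection{Edit Distance}

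The edit distance is a metric, equals the cost of a cheapest alignment, and is subadditive under concatenation. Cutting a cheapest alignment shows that every partition $z=W_1\cdots W_r$ induces a partition $c=v_1\cdots v_r$ with $\ED(c,z)=\sum_i\ED(v_i,W_i)$. We call $v_i$ the \emph{source} of $W_i$.

We have $\ED(u,v)\ge\kappa\big||u|-|v|\big|$ in general, and $\ED(u,v)\le|u|$ when $|u|=|v|$. Words with disjoint balls of radius $r$ are at distance at least $2r-\max\{1,\kappa\}$. In particular $\rho^*\le\frac12$.

In Theorems~\ref{thm:main} and~\ref{thm:poly} we may assume $\eps<\rho^*$. We shrink $\eps$ by a factor of at least $3$, making $1/\eps$ an integer, and fix a rational $\rho\in[\rho^*-2\eps,\rho^*-\eps]$. It then suffices to decode whenever
\begin{equation}\label{eq:promise}
 \ED(\enc(x),z)\le(\rho-\eps)m .
\end{equation}
This implies $|z|\le2m$. Define the \emph{surplus} $\omega(v,W)=\rho|v|-\ED(v,W)$. Under~\eqref{eq:promise}, the pieces of any partition of $z$ satisfy $\sum_i\omega(v_i,W_i)\ge\eps m$. Since $\rho+\eps\le\frac12\le\kappa$, we always have $\ED(v,W)\ge(\rho+\eps)(|v|-|W|)$, and hence
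\begin{equation}\label{eq:surplus}
 \omega(v,W)\le |W|/2-\eps|v| .
\end{equation}

\subsection{Standard Tools}

\begin{theorem}[\cite{GG,Gil}]\label{thm:expander}
For every $\lambda\in(0,1)$ there is a $D$ such that for every power of two $N$ there is an undirected $D$-regular multigraph on $[N]$ with the following properties. Its nontrivial normalized eigenvalues have absolute value at most $\lambda$, and neighbors can be computed in $O(\log N)$ space. Moreover, for $\lambda=\frac12$ and any $S\subseteq[N]$, the fraction of time that an $H$-step random walk from a uniform vertex spends in $S$ is within $\theta$ of $|S|/N$, except with probability $O(2^{-\Omega(\theta^2H)})$.
\end{theorem}

To get these graphs, add loops to the graphs of~\cite{GG}, take a power, and double the vertices if $N$ is not a square.

\begin{theorem}[Reed--Solomon Decoding; see~\cite{Roth}]\label{thm:rs}
Suppose we are given claimed values of a polynomial of degree less than $h$ at $f$ distinct points, and the right values outnumber the wrong ones by at least $h$. Then the polynomial can be found in polynomial time while storing $O(f)$ field elements.
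\end{theorem}

A sequence in $\Sigma^\bbN$ is \emph{generic} for a shift-invariant probability measure $\mu$ if every finite word occurs in it with limiting frequency equal to its $\mu$-probability.

\begin{theorem}[See~\cite{Kre}]\label{thm:ergodic}
(Birkhoff, ergodic decomposition.) A sample from a shift-invariant probability measure $\mu$ on $\Sigma^\bbN$ is almost surely generic for some ergodic measure, and for $\mu$ itself if $\mu$ is ergodic.

(Kingman.) If $S$ preserves a probability measure and $f_\ell\ge0$ are integrable with $f_{\ell+\ell'}\le f_\ell+f_{\ell'}\circ S^\ell$, then $f_\ell/\ell$ converges almost surely.
\end{theorem}

\section{Inner Codes at the Zero-Rate Threshold}\label{sec:inner}

\begin{definition}
Two strings $u,u'\in\Sigma^K$ are \emph{$\eta$-separated} if all substrings $v$ of $u$ and $v'$ of $u'$ satisfy $\ED(v,v')\ge\rho(|v|+|v'|)-\eta K$.
\end{definition}

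\begin{theorem}\label{thm:inner}
Fix a rational $\eta>0$. For every $\Lambda\ge2$ there are pairwise $\eta$-separated strings $u_1,\dots,u_\Lambda\in\Sigma^K$ with $K=\Theta(\log\Lambda)$. The map $a\mapsto u_a$ is computable in $O(\log\Lambda)$ space.
\end{theorem}

We call $u_a$ the \emph{packet} with \emph{label} $a$.

\subsection{Proof of Theorem~\ref{thm:inner}}

\begin{lemma}\label{lem:process}
There is an ergodic measure $\mu$ on $\Sigma^\bbN$ such that independent samples $X,X'$ satisfy $\bbE\,\ED(X[1:\ell],X'[1:\ell])\ge2\rho\ell$ for every $\ell$.
\end{lemma}

\begin{proof}
Let $U,V$ be any sequences. Cutting both at the positions in one residue class modulo $\ell$, and averaging over the class, gives
\begin{equation}\label{eq:cut}
 \ED(U[1:L],V[1:L])\le2\ell+\frac1\ell\sum_{0\le i<L}\ED\big(U(i:i+\ell],V(i:i+\ell]\big).
\end{equation}

\emph{Two codewords with equal statistics.} Since $\rho<\rho^*$, there are $R>0$ and infinitely many $k$ for which some code in $\Sigma^k$ has size at least $2^{Rk}$ and distance at least $2\rho k$. For each $w\ge1$ choose $L_w\ge1$ with $|\Sigma|^w\log(L_w+1)\le R\,2^{-w-1}L_w$. Extend each codeword periodically. Its \emph{record} lists, for each $w$, each $u\in\Sigma^w$ and each interval $((a-1)L_w,aL_w]\subseteq[k]$, the number of occurrences of $u$ that begin in the interval. The number of possible records is at most
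\[
 \prod_{w\ge1}(L_w+1)^{|\Sigma|^wk/L_w}\le2^{Rk/2}.
\]
So two distinct codewords have the same record. Let $\pi_k$ be the law of this pair of periodic sequences after a common uniform shift in $\{0,\dots,k-1\}$. Let $\pi$ be a weak limit of the $\pi_k$ along a subsequence. It is shift-invariant.

\emph{Two sequences with the same ergodic law.} Let $(U,V)\sim\pi$. Applying~\eqref{eq:cut} to the two codewords with $L=k$ and passing to the limit gives $\bbE\,\ED(U[1:\ell],V[1:\ell])\ge2\rho\ell$ for all $\ell$. By the reverse Fatou lemma,
\begin{equation}\label{eq:limsup}
 \limsup_{L\to\infty}\ \ED(U[1:L],V[1:L])/L\ \ge2\rho
\end{equation}
with positive probability.

Now fix $u$ and $L$, and count in each sequence the occurrences of $u$ that begin in $[L]$. Under $\pi_k$ the two counts differ by at most $2L_{|u|}$, unless the shifted interval runs past $k$, which has probability at most $L/k$. So under $\pi$ this bound holds almost surely for all $u$ and $L$. By Theorem~\ref{thm:ergodic}, we can therefore fix a pair $(U,V)$ that satisfies~\eqref{eq:limsup} and in which both sequences are generic for the same ergodic measure $\mu$.

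\emph{Making the sequences independent.} Fix $\ell$ and $H$. Let $\mu_\ell$ be the law of $X[1:\ell]$, and let $F_i$ be the empirical distribution of the words $V(i+h:i+h+\ell]$ for $0\le h<H$. Shifting $V$ by $h$ changes the left side of~\eqref{eq:cut} by at most $2\kappa h$. We apply~\eqref{eq:cut} to each of these $H$ shifts and average. This bounds $\ED(U[1:L],V[1:L])$ by
\[
 2\kappa H+2\ell+\sum_{0\le i<L}\Big(\frac1\ell\,\bbE_{u'\sim\mu_\ell}\ED\big(U(i:i+\ell],u'\big)+\|F_i-\mu_\ell\|_1\Big).
\]
Divide by $L$ and let $L\to\infty$. By genericity and~\eqref{eq:limsup},
\[
 2\rho\le\frac1\ell\,\bbE\,\ED(X[1:\ell],X'[1:\ell])+\bbE_{V\sim\mu}\|F_0-\mu_\ell\|_1 .
\]
Since $\mu$ is ergodic, the last term tends to $0$ as $H\to\infty$.
\end{proof}

\begin{lemma}\label{lem:blocks}
For all $\eta,\beta>0$ there are $w$ and a list of strings in $\Sigma^w$, whose size $q\ge2$ is a power of two, such that two independent uniform entries are $\eta$-separated with probability at least $1-\beta$.
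\end{lemma}

\begin{proof}
Let $X,X'$ be as in Lemma~\ref{lem:process}. For integers $a,b\ge0$, Kingman's theorem shows that
\[
 Z_{a,b}=\lim_{\ell\to\infty}\ED(X[1:a\ell],X'[1:b\ell])/\ell
\]
exists almost surely. The limit is unchanged if we shift only $X$, or only $X'$. Applying ergodicity in each variable in turn shows that it is almost surely constant, so it is also the limit of the expectations. Symmetry gives $Z_{a,b}=Z_{b,a}$. Subadditivity and stationarity give $Z_{a+b,a+b}\le Z_{a,b}+Z_{b,a}$. Since $Z_{a+b,a+b}\ge2\rho(a+b)$, we conclude that $Z_{a,b}\ge\rho(a+b)$.

Let $w=g\ell$, where $g=\lceil(4\kappa+1)/\eta\rceil$. Consider the boundedly many pairs of substrings $v$ of $X[1:w]$ and $v'$ of $X'[1:w]$ that are cut at multiples of $\ell$. For large $\ell$, with probability at least $1-\beta/2$ all of them satisfy $\ED(v,v')\ge\rho(|v|+|v'|)-\ell$. Any pair of substrings extends to such a pair by adding at most $4\ell$ symbols, which changes the distance by at most $4\kappa\ell$. So in this event $X[1:w]$ and $X'[1:w]$ are $\eta$-separated. Finally, approximate the law of $X[1:w]$ by one with dyadic probabilities.
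\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
Apply Lemma~\ref{lem:blocks} with $\eta'=\eta/4$ and $\beta=8^{-1/\eta'}$. Put $B=\lceil2\log\Lambda\rceil$ and $K=Bw$. Let $u$ and $u'$ each consist of $B$ blocks, all drawn independently from the list. Call $(i,i')$ \emph{bad} if block $i$ of $u$ and block $i'$ of $u'$ are not $\eta'$-separated. A \emph{chain} is a sequence of pairs that is strictly increasing in both coordinates. There are at most $4^B$ chains, and the pairs in a chain are bad independently. So except with probability $4^B\beta^{\eta'B}=2^{-B}$, every chain of bad pairs has fewer than $\eta'B$ members. We claim that $u$ and $u'$ are then $\eta$-separated.

Take substrings $v,v'$, and cut a cheapest alignment whenever it first reaches a block boundary of either string. This gives at most $2B$ pieces $(v_e,v'_e)$. Each lies in one pair of blocks, and these pairs are nondecreasing in both coordinates. A piece in a pair that is not bad costs at least $\rho(|v_e|+|v'_e|)-\eta'w$. A piece in a bad pair costs at least
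\[
 \kappa\big||v_e|-|v'_e|\big|\ \ge\ \rho(|v_e|+|v'_e|)-\min\{|v_e|,|v'_e|\}.
\]
Choose a maximal chain among the bad pairs that occur. Every bad piece uses one of the at most $2\eta'B$ blocks of this chain, and the minima over the pieces that use a given block add up to at most $w$. So the total cost is at least $\rho(|v|+|v'|)-4\eta'Bw$, which proves the claim.

Identify sequences of $B$ list entries with elements of the field of size $q^B\ge\Lambda$, and view labels as distinct field elements. Let $u_a$ correspond to $r_1a+r_2$. For uniform $r_1,r_2$ these strings are pairwise independent. Since $\binom\Lambda22^{-B}<1$, some choice separates all pairs. Seeds, labels, substrings and alignments all have $O(\log\Lambda)$-bit descriptions, so exhaustive search finds the first such choice in that much space.
\end{proof}

\subsection{Decoding Windows with Confidences}

Let $W$ be a string of length at most $K$. Choose a label $a'$ and a substring $v'$ of $u_{a'}$ that maximize $\omega(v',W)$, breaking ties in a fixed way. The \emph{vote} of $W$ has label $a'$. Its \emph{weight} is $\omega(v',W)^+$, rounded down to a multiple of $\eta K$. The vote can be computed in $O(\log\Lambda)$ space, and by~\eqref{eq:surplus} its weight is at most $|W|/2$.

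\begin{lemma}\label{lem:vote}
Let $v$ be a substring of $u_a$, and let the vote of $W$ have label $a'$ and weight $c$. If $a'=a$, then $c\ge\omega(v,W)-\eta K$. If $a'\ne a$, then $-c\ge\omega(v,W)-\eta K$.
\end{lemma}

\begin{proof}
By maximality $c\ge\omega(v,W)-\eta K$. This proves the first claim, and also the second when $c=0$. If $a'\ne a$ and $c>0$, the triangle inequality and separation give
\[
 \omega(v,W)+c\le\omega(v,W)+\omega(v',W)\le\rho(|v|+|v'|)-\ED(v,v')\le\eta K.\qedhere
\]
\end{proof}

\section{From Edited Streams to Soft Words}\label{sec:soft}

We now convert an edited stream into a sequence of soft estimates $\varphi_t$ of a string $y$. The sign of $\varphi_t(p)$ is a guess for $(-1)^{y_p}$, and its magnitude is a confidence. It is important that $\gamma$ below does not depend on $\lambda$.

\begin{theorem}\label{thm:soft}
Let $\gamma=\eps^2/25$ and fix $\lambda\in(0,1)$. Let $N$ and $T\le\poly(N)$ be large powers of two. There is a polynomial-time encoding $\Rep:\{0,1\}^N\to\Sigma^m$ with $m=O(TN\log N)$, and a rule that cuts any stream $z$ with $|z|\le2m$ into $T$ consecutive \emph{slots} and assigns a function $\varphi_t:[N]\to[-1,1]$ to slot $t$, with the following properties.
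\begin{itemize}
\item {\bf Access:} The $\varphi_t$ take values in a fixed set of constant size. A reader who can enumerate a list of positions $p$ can compute all their values $\varphi_t(p)$ while slot $t$ passes. This takes $O(1)$ bits per position and $O(\log N)$ further space.
\item {\bf Quality:} If $\ED(\Rep(y),z)\le(\rho-\eps)m$, there are $\alpha_1,\dots,\alpha_T\in[-1,1]$ with
\[
 \sum_t\alpha_t\ge\gamma T\qquad\text{and}\qquad \bbE_{p\in[N]}\big(\alpha_t-(-1)^{y_p}\varphi_t(p)\big)^+\le\lambda\quad\text{for all }t .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Take the $D$-regular graph on $[N]$ from Theorem~\ref{thm:expander}. For $j\in[N]$, let the label $a_j$ consist of the \emph{index} $j$ and the $D$ bits of $y$ at the neighbors of $j$. Use Theorem~\ref{thm:inner} with $\Lambda=N2^D$ and $\eta=\eps^2/100$. Let $R=\lfloor\eps T/12\rfloor$ and
\[
 \Rep(y)=(u_{a_1}u_{a_2}\cdots u_{a_N})^R,\qquad m=RNK .
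\]

Cut $z$ into \emph{windows} of length $k=\lfloor\eps K/4\rfloor\ge\eps K/5$, of which the last may be shorter. A slot consists of $N$ consecutive windows. There are at most $2RK/k+2\le T$ slots, and we append empty ones to make exactly $T$.

For $e\in[D]$ and a bit $b$, add up the weights of the votes in slot $t$ that have index $j$ and $e$-th bit $b$. Let $\tally_t(j,e,b)$ be this sum divided by $K$ and capped at $1$. Define $\varphi_t(p)$ as the average of $\tally_t(j,e,0)-\tally_t(j,e,1)$ over the $D$ pairs $(j,e)$ for which $p$ is the $e$-th neighbor of $j$. Each tally is a multiple of $\eta$ in $[0,1]$, so the access property holds.

We turn to quality. Let $v_i$ be the source of window $W_i$, and put $\omega_i=\omega(v_i,W_i)$. Call a slot \emph{long} if its sources have total length at least $Nk/\eps$. Call a window \emph{honest} if its slot is not long, its source is nonempty and lies within one sent packet, and its vote has the label of that packet. The \emph{value} of an honest window is $(\omega_i-\eta K)^+$. This is at most $|v_i|$, and by Lemma~\ref{lem:vote} it is at most the weight of the vote. The value of any other window is minus its weight.

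In a long slot, \eqref{eq:surplus} gives $\sum\omega_i\le Nk/2-Nk=-Nk/2$, which is at most the sum of the values. In the other slots there are three cases.
\begin{itemize}
\item If $v_i$ is empty, the value is at least $-|W_i|/2\ge\omega_i$.
\item If $v_i$ is nonempty and lies within one packet, the value is at least $\omega_i-\eta K$, by definition or by Lemma~\ref{lem:vote}.
\item If $v_i$ crosses a packet boundary, the value is at least $-k/2\ge\omega_i-k$. This happens at most $RN$ times.
\end{itemize}
There are at most $3m/k$ windows, so the values add up to at least
\[
 \eps m-\frac{3m}{k}\,\eta K-RNk\ \ge\ \eps m-0.15\,\eps m-0.25\,\eps m\ \ge\ \eps m/2 .
\]

Among the windows of slot $t$ that vote with index $j$, let $h_{t,j}$ be the total value of the honest ones, and let $d_{t,j}$ be the total weight of the others. The source of a slot that is not long has length less than $NK/4$, so it meets at most one packet with index $j$. Hence $h_{t,j}\le K$. Put
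\[
 \psi_t(j)=h_{t,j}/K-\min\{1,d_{t,j}/K\}\in[-1,1],\qquad \alpha_t=\bbE_j\,\psi_t(j).
\]
Then $\sum_t\alpha_t\ge\eps m/(2NK)=\eps R/2\ge\gamma T$.

For each $(j,e)$, the tally of the right bit is at least $h_{t,j}/K$, and the tally of the wrong bit is at most $\min\{1,d_{t,j}/K\}$. So $(-1)^{y_p}\varphi_t(p)$ is at least the average of $\psi_t$ over the neighbors of $p$. For uniform $p$ this average has mean $\alpha_t$, and by the eigenvalue bound its variance is at most $\lambda^2$. Cauchy--Schwarz finishes the proof.
\end{proof}

\section{Locally Decoding from Changing Words}\label{sec:ldc}

Our local decoder is too small to make all of its queries at once. It must spread them over many words, each with its own errors.

\begin{theorem}\label{thm:ldc}
Let $\log n\le s\le n$. There are a code $\LDC:\{0,1\}^n\to\{0,1\}^N$, where $N\le n\Gamma$ is a power of two, a number $Q\le(n/s)\Gamma$, and a randomized algorithm $\cD$ with space $O(s)$, as follows. The algorithm visits words $w_1,\dots,w_Q\in\{0,1\}^N$ in order. From each it reads $O(s)$ bits, at positions that it can enumerate before the visit. For every fixed sequence with $\Delta(w_i,\LDC(x))\le\frac1{128}$ for all $i$, it writes $x_1,\dots,x_n$ in order with probability at least $1-2^{-\log^2n-1}$. Encoding and decoding take polynomial time.
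\end{theorem}

We start with a standard Reed--Muller code of polynomial length.

\begin{lemma}\label{lem:small}
For large $\ell$ there is a code $C_0:\{0,1\}^\ell\to\{0,1\}^{N_0}$, where $N_0=\poly(\ell)$ is a power of two, with the following decoder. Given a word at relative distance $\xi$ from a codeword, it returns any requested message bit with error probability at most $16\xi$. It uses $O(\log^{3/2}\ell)$ nonadaptive queries and the same amount of space.
\end{lemma}

\begin{proof}
Let $h_0=\lceil\sqrt{\log\ell}\rceil$ and $d_0=\lceil\log\ell/\log h_0\rceil$. Take a field whose size $f_0\in[4d_0h_0,8d_0h_0]$ is a power of two. Place the message on a grid of side $h_0$ in dimension $d_0$, and interpolate a polynomial of individual degree less than $h_0$. Encode each of its $f_0^{d_0}=\poly(\ell)$ values with a binary code of relative distance $\frac14$, whose length is a power of two and is $O(\log f_0)$.

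The decoder picks a uniform direction, possibly zero, and forms the line through the requested point. It reads the encodings at the $f_0-1$ nonzero parameters of this line. These are $O(f_0\log f_0)=O(\log^{3/2}\ell)$ bits. Each point read is uniform, so the expected fraction of wrong bits is $\xi$. The encodings of univariate polynomials of degree less than $d_0h_0$ have relative distance at least $\frac18$. Exhaustive search for the nearest one therefore succeeds unless at least $\frac1{16}$ of the bits are wrong. Now apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldc}]
Let $d=\lceil\sqrt{\log n/\log\log n}\rceil$ and $h=\lceil n^{1/d}\rceil$. Let $\bbF$ be a field whose size $f\in[h\log^3n,2h\log^3n]$ is a power of two. Then $f\le\Gamma$ and $f^d\le n\Gamma$. Place $x$ on a grid of side $h$, and extend it to a polynomial $P:\bbF^d\to\bbF$ of individual degree less than $h$.

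For $a\in\bbF$ let $e_a=(1,a,\dots,a^{d-1})$, and let $L(p,a)$ be the line through $p$ in direction $e_a$. There are $f^d$ such lines. For each of them, $\LDC(x)$ contains the $C_0$-encoding of the $\ell=f\log f$ bits that list $P$ on the line. Thus $N=f^dN_0\le n\Gamma$. Note that $\log^{3/2}\ell=o(\log n)$.

\emph{One bit at a random point.} To read one bit of $P(p)$, use the next $f$ words. In each of them choose a fresh uniform $a$ and decode the bit from the encoding of $L(p,a)$. Take the majority. We claim that for uniform $p$ this errs with probability $O(d/f)$.

Let $g(L)$ be the fraction of errors in the encoding of line $L$, averaged over these $f$ words. Its mean is at most $\frac1{128}$. Put $(Mg)(p)=\bbE_a\,g(L(p,a))$. The operator $MM^*$ averages over translations by $te_a$, with $t$ and $a$ uniform. Its eigenvalue at the character indexed by $\chi\ne0$ is $\Pr_a[\langle\chi,e_a\rangle=0]\le d/f$. So $Mg$ has variance at most $d/f$, and by Chebyshev's inequality $(Mg)(p)\le\frac1{64}$ for all but an $O(d/f)$ fraction of the points. For such a point the $f$ trials are independent, and their average error probability is at most $\frac14$ by Lemma~\ref{lem:small}. The majority then errs with probability at most $\exp(-f/8)$. This proves the claim.

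\emph{One message bit.} Let $x_i=P(p_0)$. Choose a uniform $p_1\in\bbF^d$, and read $P(p_0+tp_1)$ bit by bit for $dh$ fixed nonzero values of $t$. Each of these points is uniform. So all the values are right except with probability $O(dh\log f\cdot d/f)\le\frac14$. By Lagrange interpolation $P(p_0)$ is a fixed linear combination of them, which we accumulate as they arrive. We repeat this $10\lceil\log^2n\rceil$ times and take the majority. By Hoeffding's inequality the error probability is at most $2^{-\log^2n-1}/n$.

\emph{The whole message.} One message bit takes $O(\log^2n\cdot dh\log f\cdot f)\le\Gamma$ words, $o(\log n)$ queries per word, and $O(d\log f)=O(\log n)$ space. The algorithm $\cD$ decodes $\lceil s/\log n\rceil$ consecutive bits in parallel, writes them, and moves to the next batch. A union bound finishes the proof.
\end{proof}

\section{Noise Resilient Streaming with Logarithmic Overhead}\label{sec:main}

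\subsection{Statement of Algorithm}

Let $\gamma$ be as in Theorem~\ref{thm:soft}, and let $G$ be the least power of two that is at least $4/\gamma$. Set
\[
 \theta=\frac1{128(4G+5)},\qquad\lambda=\frac{\gamma\theta}{32},\qquad J=\Big\lceil\frac{256}{\gamma^2\theta}\Big\rceil,\qquad\sigma=\min\{s,\log^2n\}.
\]
Take $\LDC$, $N$, $Q$ and $\cD$ from Theorem~\ref{thm:ldc}. Let $T=O(Q)$ be a sufficiently large power of two with $T\ge4Q/\gamma$. Alice sends $\enc(x)=\Rep(y)$, where $y=\LDC(x)$.

Define $w_t\in\{0,1\}^N$ by setting $w_t(p)=0$ if $\varphi_t(p)\ge0$, and $w_t(p)=1$ otherwise. A \emph{probe} is a tuple $(p,t_1,\dots,t_J)\in[N]\times[T]^J$. For $g\in[G]$, \emph{checkpoint} $g$ is the end of slot $\tau_g=gT/G$. The probe's \emph{guess} at checkpoint $g$ is $0$ if $\sum_{i:\,t_i\le\tau_g}\varphi_{t_i}(p)\ge0$, and $1$ otherwise.

\paragraph{Bob's decoder.}
\begin{enumerate}
\item Choose $H$ probes by a random walk on the expander of Theorem~\ref{thm:expander} with eigenvalue bound $\frac12$. Here $H$ is a large constant times $\sigma$. Set the \emph{reference} $r\in\{0,1\}^H$ to zero, and start $\cD$.
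\item During slot $t$, compute $\varphi_t$ at the positions of the probes and at the positions that $\cD$ wants next. Let $\hat w_t\in\{0,1\}^H$ list the bits of $w_t$ at the probes. If $\Delta(\hat w_t,r)\le(2G+3)\theta$, \emph{accept} the slot: give $w_t$ to $\cD$ as its next word, unless $\cD$ has finished. Otherwise leave $\cD$ unchanged.
\item At checkpoint $g$, let $b_g\in\{0,1\}^H$ list the guesses of the probes. If $\Delta(b_g,r)>2g\theta$, set $r=b_g$, clear the tape, and start $\cD$ again with fresh coins.
\end{enumerate}
The tolerance in step 3 grows with $g$ so that a nearly correct reference is not discarded late in the stream.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Algorithmic Complexity}

The length is $O(TN\log N)\le(n^2/s)\Gamma$. The walk is stored in $O(\log n+H)$ bits, and the probes are recomputed from it when needed. Each probe keeps a sum of at most $J$ values from a set of constant size, which takes $O(1)$ bits. By Theorems~\ref{thm:soft} and~\ref{thm:ldc}, the total space is $O(s)$ and the time is polynomial. There are at most $G=O(1)$ restarts.

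\subsubsection{Correctness}

Fix $x$ and $z$ satisfying~\eqref{eq:promise}, and take the numbers $\alpha_t$ from Theorem~\ref{thm:soft}. Put $S_g=\sum_{t\le\tau_g}\alpha_t$ and $S_0=0$. Let $\hat y\in\{0,1\}^H$ list the bits of $y$ at the probes.

\begin{lemma}\label{lem:probes}
With probability at least $1-2^{-\sigma-1}$ over the probes, both of the following hold.
\begin{enumerate}
\item[(a)] $\Delta(b_g,\hat y)\le\theta$ for every $g$ with $S_g\ge\gamma T/4$.
\item[(b)] $|\Delta(\hat w_t,\hat y)-\Delta(w_t,y)|\le\theta$ for every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $g$ as in (a) and take a uniform probe. Let $Y$ be the average over $i\in[J]$ of $\alpha_{t_i}\mathbf 1[t_i\le\tau_g]$. Let $Z$ be the average of $(\alpha_{t_i}-(-1)^{y_p}\varphi_{t_i}(p))^+$. The guess equals $y_p$ whenever $Y>Z$. Now $Y$ has mean at least $\gamma/4$ and variance at most $1/J$, and $\bbE Z\le\lambda$. So the guess is wrong with probability at most
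\[
 \Pr[Y\le\gamma/8]+\Pr[Z\ge\gamma/8]\le\frac{64}{\gamma^2J}+\frac{8\lambda}\gamma\le\frac\theta2 .
\]
Both claims therefore hold if the walk estimates the densities of at most $G+T$ fixed sets to within $\theta/2$. Since $G+T\le\poly(n)$ and $\sigma\ge\log n$, Theorem~\ref{thm:expander} and a union bound give the lemma.
\end{proof}

\begin{lemma}\label{lem:lastrun}
Suppose (a) and (b) hold. Then at least $Q$ slots are accepted after $\cD$ is started for the last time, and each of them satisfies $\Delta(w_t,y)\le\frac1{128}$.
\end{lemma}

\begin{proof}
Since $S_G\ge\gamma T$, there is a least $g_0\ge1$ such that $S_g\ge\gamma T/4$ for all $g\ge g_0$. By minimality, $S_{g_0}\le\gamma T/4+T/G\le\gamma T/2$.

Just after checkpoint $g_0$ we have $\Delta(b_{g_0},r)\le2g_0\theta$, so (a) gives $\Delta(r,\hat y)\le(2g_0+1)\theta$. For $g>g_0$ it follows that $\Delta(b_g,r)\le(2g_0+2)\theta\le2g\theta$. Hence there is no later restart. The reference changes only at restarts, so $\Delta(r,\hat y)\le(2G+1)\theta$ throughout the last run of $\cD$. By (b), every slot accepted in this run has
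\[
 \Delta(w_t,y)\le\theta+(2G+3)\theta+(2G+1)\theta=\tfrac1{128}.
\]

The numbers $\alpha_t$ with $t>\tau_{g_0}$ add up to at least $\gamma T/2$. So at least $\gamma T/4\ge Q$ of them are at least $\gamma/4$. For such a slot, the quality property and Markov's inequality give $\Delta(w_t,y)\le4\lambda/\gamma\le\theta$. By (b) we get $\Delta(\hat w_t,r)\le2\theta+(2G+1)\theta$, so the slot is accepted.
\end{proof}

Restarts and acceptances depend only on $z$ and the probes. Once the probes are fixed, the last run of $\cD$ therefore sees a fixed sequence of words, and Theorem~\ref{thm:ldc} applies. The total failure probability is at most $2^{-\sigma-1}+2^{-\log^2n-1}\le2^{-\sigma}$. This proves Theorem~\ref{thm:main}.

\section{Noise Resilient Streaming with Optimal Length}\label{sec:poly}

For $s\ge n^\delta$ we apply the voting argument at each level of a tensor code of constant dimension. One vote at the top level carries $s$ bits of the message.

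\subsection{Statement of Algorithm}

Let $d=\lceil2/\delta\rceil+1$, $\zeta=\eps/(4(d+1))$ and $\eta=\zeta^2/12$. Let $\bbF$ be the field of size $2^b$, where $b=\lceil6\log n\rceil$. Put
\[
 h_1=\dots=h_{d-1}=\big\lceil(n/s)^{1/(d-1)}\big\rceil,\qquad h_d=\lceil s/b\rceil,\qquad R=h_1\cdots h_{d-1}=O(n/s).
\]
Pad $x$ and split it into $R$ blocks of $h_d$ field elements, indexed by the points $\xi$ of an $h_1\times\dots\times h_{d-1}$ grid. Let $P:\bbF^d\to\bbF$ be the polynomial of degree less than $h_i$ in variable $i$ such that the coefficients of $P(\xi,\cdot)$ form block $\xi$. Fix sets $F_i\subseteq\bbF$ of size $f_i=h_i/\eta$.

Alice uses Theorem~\ref{thm:inner} with this $\eta$ and label set $F_1\times\dots\times F_d\times\bbF$. She sends the packets with labels $(p,P(p))$ in lexicographic order, with the first coordinate of $p$ changing fastest. She repeats this $R$ times. For $0\le i\le d$, an \emph{$i$-segment} consists of the packets in one repetition that share the \emph{name} $\nu=(p_{i+1},\dots,p_d)$. Its length is $K_i=Kf_1\cdots f_i$.

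Bob cuts $z$ into \emph{$0$-windows} of length $k_0=\lfloor\zeta K\rfloor$. An \emph{$i$-window} consists of $f_i$ consecutive $(i-1)$-windows, its \emph{children}. Its length $k_i$ lies in $[\zeta K_i/2,\zeta K_i]$, except that the last window may be shorter.

Bob chooses a uniform $r\in\bbF^d$. Throughout each $d$-window, $\xi$ denotes the next block that he has to write (or any block, if he has finished). For $i<d$, the \emph{true label} of an $i$-segment named $\nu$ is
\[
 \big(\nu,\ P(r_1,\dots,r_i,\nu),\ P(\xi_1,\dots,\xi_i,\nu)\big).
\]
For $i=d$ the name is empty, and the two values are $P(r)$ and the polynomial $P(\xi,\cdot)$.

\paragraph{Votes.} A $0$-window votes as in Section~\ref{sec:inner}, and its label $(p,a)$ is read as $(p,a,a)$.

For $i\ge1$, a \emph{candidate} is a triple $(\nu,g,g')$, where $g$ and $g'$ are polynomials of degree less than $h_i$. A child \emph{agrees} with it at $t\in F_i$ if the child's label is $((t,\nu),g(t),g'(t))$. The \emph{score} of the candidate is
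\[
 \sum_{t\in F_i}\min\{K_{i-1},\ \text{weight of the children agreeing at }t\}\ -\ (\text{weight of the other children}).
\]
Two distinct candidates have fewer than $h_i$ child labels in common, and a child that agrees with only one of them is subtracted from the score of the other. Hence
\begin{equation}\label{eq:scores}
 \text{the scores of two distinct candidates add up to at most }2h_iK_{i-1}=2\eta K_i .
\end{equation}
So at most one candidate has score above $\eta K_i$. If there is one, the window votes for $(\nu,g(r_i),g'(\xi_i))$, or for $(g(r_d),g')$ when $i=d$, and the score is the weight of the vote. Otherwise the window abstains, with weight $0$. By induction, every window $W$ has weight at most $|W|/2$.

\paragraph{Output.} Bob feeds the first values of the $d$-window votes to a weighted majority counter, as in~\cite{GZ}. The counter stores one leading value and a margin. It adds the weight of an equal value and subtracts the weight of a different one. If the margin becomes negative, the new value becomes the leader and the margin changes sign. A value holding more than half of the total weight is always the leader.

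There is a checkpoint after every $L=\lfloor\eps m/(2k_d)\rfloor$ of the $d$-windows. At a checkpoint, if the leader differs from Bob's \emph{reference} (initially undefined), he makes it the reference and restarts. Whenever the first value of a $d$-window's vote equals the reference, he writes the second value as the next block, omitting any padding.

\subsection{Proof of Theorem~\ref{thm:poly}}

\subsubsection{Algorithmic Complexity}

We have $K_d=O(n)$, so $m=RK_d=O(n^2/s)$. There are $O(1)$ checkpoints. At level $i$, Bob stores $f_i$ votes of $O(\log n)$ bits each, which is $O(s)$ bits.

He finds a candidate of score above $\eta K_i$ by Forney's method~\cite{For}, trying each name $\nu$ that occurs. For each $t$, he totals the weight of each pair of values and caps the totals at $K_{i-1}$. He selects the heaviest pair, and lets $c_t$ be its lead over the next one. Count $c_t$ positively if the selected pair is $(g(t),g'(t))$, and negatively otherwise. These signed leads add up to at least the score of $(\nu,g,g')$, which exceeds $h_iK_{i-1}$.

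Now discard every $t$ with $c_t\le\tau$, where $\tau$ is uniform in $[0,K_{i-1})$. In expectation, the remaining selected pairs that match $(g(t),g'(t))$ outnumber the others by more than $h_i$. So Bob tries the at most $f_i+1$ distinct thresholds, applies Theorem~\ref{thm:rs} to each coordinate, and checks the score. This takes polynomial time and $O(s)$ space.

\subsubsection{Correctness}

\begin{lemma}\label{lem:sound}
With probability at least $1-1/n$ over $r$, every vote whose first value is correct for its name also has the correct second value.
\end{lemma}

\begin{proof}
Fix $\xi$ and an $i$-window with $i\ge1$. Its candidate $(\nu,g,g')$, if it has one, does not depend on $r_i$. If $g\ne P(r_1,\dots,r_{i-1},\cdot,\nu)$, the two polynomials agree at $r_i$ with probability at most $h_i/|\bbF|\le n^{-5}$. By a union bound over the $O(n^3)$ choices of $\xi$ and window, we may assume that this never happens.

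We now use induction on $i$, the case $i=0$ being trivial. If the first value is correct, then $g$ is correct. Since the score exceeds $h_iK_{i-1}$, children agree with the candidate at more than $h_i$ points. Their first values are correct, so their second values are too. Hence $g'$ is correct.
\end{proof}

Fix sources for the $0$-windows. For a larger window $W$, the source is the concatenation of the sources of its $0$-windows, and $\omega(W)$ is the sum of their surpluses. Call an $i$-window \emph{honest} if its source is nonempty and lies within one $i$-segment, and it votes for the true label of that segment. Its \emph{signed weight} is its weight if it is honest, and minus its weight otherwise.

\begin{lemma}\label{lem:top}
Under~\eqref{eq:promise}, the signed weights of the $d$-windows add up to at least $\eps m/2$.
\end{lemma}

\begin{proof}
Let $\loss(W)=(\omega(W)-\text{signed weight of }W)^+$, and consider an $i$-window $W$. If its source is empty, then $\loss(W)=0$. If its source crosses a boundary between $i$-segments, then $\loss(W)\le k_i$, and there are at most $m/K_i$ such windows. In the remaining case we claim that
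\[
 \loss(W)\le2\eta K_i+\sum_{\text{children }W'}\loss(W').
\]
For $i=0$ this is Lemma~\ref{lem:vote}.

For $i\ge1$, consider the candidate formed by the true polynomials of the segment. Every honest child agrees with it. For each $t$, the honest children agreeing at $t$ have disjoint sources within one $(i-1)$-segment, so their surpluses add up to at most $K_{i-1}$. Even after capping, they therefore contribute at least the sum of their values $\omega(W')-\loss(W')$. Every other child contributes at least minus its weight, which is at least $\omega(W')-\loss(W')$. So the true candidate has score $S\ge\omega(W)-\sum\loss(W')$. The signed weight of $W$ is $S$ if this candidate is chosen, and at least $S-\eta K_i$ if $W$ abstains. If another candidate is chosen, it is at least $S-2\eta K_i$ by~\eqref{eq:scores}. This proves the claim.

There are at most $3m/k_i$ windows at level $i$. Each of the $d+1$ levels thus adds at most
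\[
 \frac m{K_i}\,k_i+\frac{3m}{k_i}\cdot2\eta K_i\le\Big(\zeta+\frac{12\eta}\zeta\Big)m=2\zeta m
\]
to the total loss. The surpluses add up to at least $\eps m$, and $2(d+1)\zeta=\eps/2$.
\end{proof}

Consider the running sum of the signed weights of the $d$-windows. Whenever it is positive, the leader is $P(r)$. Take the last checkpoint at which it is not positive, counting the start of the stream as a checkpoint. During the next $L$ windows the sum stays at most $Lk_d/2\le\eps m/4$. By Lemma~\ref{lem:top} the stream continues past the next checkpoint. From there on the reference is $P(r)$, and there are no more restarts.

The honest $d$-windows after this checkpoint have total weight at least $\eps m/4$. So there are at least $\eps m/(2k_d)\ge R$ of them, and each matches the reference. Bob therefore writes all $R$ blocks in his last run. By Lemma~\ref{lem:sound}, every block written in that run is correct. This proves Theorem~\ref{thm:poly}.

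\section{A Lower Bound for Restarting Decoders}\label{sec:lower}

We follow the idea of~\cite{GGS} that a short stretch of the stream can reveal only a small part of the message.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $m\le cn^2/s$ for a small constant $c$. At most two messages share a codeword, so $m=\Omega(n)$ and $n/s$ is large. Cut $x$ into $n'=\lfloor n/(20s)\rfloor\ge n/(21s)$ \emph{chunks} of $20s$ bits and a remainder. Cut the stream into $T\le n'/3$ \emph{parts} of at most $\rho n/(8\log|\Sigma|)$ symbols each. Work done after the stream ends is counted in the last part.

A \emph{configuration} consists of the memory and the length of the tape, capped at $n$. There are at most $2^{3s}$ of them. Suppose that part $t$ has content $u$. Say that $u$ \emph{suggests} a string for chunk $i$ if, from some configuration, the following has probability at least $2^{-3s}$: the decoder writes the whole string in the place of chunk $i$ during this part, and does not clear it before the part ends. These events are disjoint for different strings, so at most $2^{6s}$ strings are suggested. Say that $u$ \emph{knows} chunk $i$ if it suggests the true value.

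For uniform $x$ and fixed $(t,u)$, the chunks are known independently, each with probability at most $2^{-14s}$. So the probability that some $(t,u)$ knows at least $\rho n'/2$ chunks is at most
\[
 T\cdot2^{\rho n/8}\cdot2^{n'}\cdot2^{-7\rho sn'}=o(1).
\]
Call a content \emph{blank} if it repeats a symbol that we fix in advance. The probability that some blank content knows any chunk is at most $Tn'2^{-14s}=o(1)$. Fix an $x$ that avoids both events.

Choose $o$ uniformly from $\{1,\dots,\lceil n'/2\rceil\}$. Replace part $t$ of $\enc(x)$ by a blank if it knows chunk $o+t$. Each part is replaced with probability at most $\rho$, so for some $o$ at most $\rho m$ symbols are changed. In the resulting stream, no part $t$ knows chunk $o+t$.

If the decoder succeeds, there is a first part $t$ after which the tape begins with the first $o+t$ chunks of $x$. Before that part, the tape either stopped short of chunk $o+t$, or contained an earlier error and had to be cleared. In both cases all of chunk $o+t$ is written correctly during part $t$. This has probability less than $2^{-3s}$ for each $t$. So the decoder succeeds with probability at most $T2^{-3s}<\frac12$, a contradiction.
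\end{proof}

\end{document}
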